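\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\N}{\mathsf{N}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\sla}[1]{\not{\!#1}}
\allowdisplaybreaks
\begin{document}

\title{Non-decoupling decays $H\to l_il_j$ of heavy Higgs bosons in the 3-3-1 model with neutral leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the one-loop decays $H\to l_il_j$ of three CP-even Higgs bosons and the CP-odd boson in the 3-3-1 model with neutral leptons. No alignment condition is imposed, and the dependence on the Higgs masses and on the ratio $v/v_3$ of the breaking scales is exact. For the two heavy doublet bosons, $\R=\Gamma(H\to\mu\tau)/\Gamma(H\to\tau\tau)$ has a nonzero limit as $v_3\to\infty$, given by a single form factor. In this limit we find the exact maximum of $\R$ over all neutral-lepton masses and mixing matrices when $m_H<m_V+m_{H_2^\pm}$. For arbitrary boson masses and perturbative Yukawa couplings we prove $\R\le2.1\times10^{-3}(m_H/v_3)^4$, where the coefficient cannot be lowered below $5.4\times10^{-4}$. An explicit point with a stable vacuum, allowed by $l_j\to l_i\gamma$, has $m_{h_2^0}\simeq34$ TeV and $\Gamma(h_2^0\to\mu\tau)>5.5\times10^{-4}$ GeV. This is over 300 times the largest width reported for this boson. We also obtain a sharp bound for a light singlet boson.
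\end{abstract}
\maketitle

\section{Introduction}

Neutrino oscillations show that lepton flavor is not conserved. Lepton-flavor-violating (LFV) effects have therefore been sought in decays of charged leptons (cLFV) and of Higgs bosons. The limits include \cite{MEG,Belle,CMS}
\begin{equation}
\mathrm{Br}(\mu\to e\gamma)<1.5\times10^{-13},\quad
\mathrm{Br}(\tau\to\mu\gamma)<4.2\times10^{-8},\quad
\mathrm{Br}(h\to\mu\tau)<1.5\times10^{-3}.\label{limits}
\end{equation}

Heavy Higgs bosons can respond to LFV quite differently from the Standard Model (SM) one. In supersymmetry their LFV couplings survive when the superpartners become heavy, while the cLFV rates vanish \cite{Brignole,Arganda}. Related loop-induced couplings to quarks are known in the two-Higgs-doublet model (2HDM). They have been calculated analytically for small external momenta \cite{Hall,Freytsis,Isidori} and studied numerically on shell \cite{Arhrib}.

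In the 3-3-1 model with neutral leptons (331NL) \cite{Mizukoshi}, LFV comes from the mixing of three heavy leptons. The decay of the SM-like boson $h_1^0$ was calculated in Ref.~\cite{Hue15} and studied together with cLFV in Ref.~\cite{HBQ}. Versions with inverse seesaw neutrinos or leptoquarks were treated later \cite{ISS,Hong,Nha}. The closest work is that of Hung and Arbuzov \cite{HA}, who included the heavier CP-even bosons $h_2^0$ and $h_3^0$. They assumed an aligned potential and examined three mixing matrices numerically. They reported $\mu\tau$ widths up to $1.15\times10^{-6}$, $1.7\times10^{-6}$ and $3.5\times10^{-5}$ GeV for $h_1^0$, $h_2^0$ and $h_3^0$, with the first two always close to each other.

In this work we remove the alignment condition, include the CP-odd boson $A$, and allow every mixing matrix. We show that $h_2^0$ and $A$ have LFV couplings that do not decouple, and we determine how large these can be. To our knowledge, the form factor (\ref{psi}), the maximum (\ref{max}) and the bound (\ref{univ}) are new. We work at one loop and to first order in the charged-lepton masses. The bounds hold at leading order in $v/v_3$.

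Section~\ref{model} describes the model and Section~\ref{coup} gives its couplings. The amplitudes are presented in Section~\ref{ana}, and the bounds and numerical values in Section~\ref{res}. We conclude in Section~\ref{con}. The appendices contain the integrals, the diagrams and the analysis of the potential.

\section{Outline of the 331NL model}\label{model}

\subsection{Particle content}

We use the notation of Ref.~\cite{HA}. Under $SU(3)_L\otimes U(1)_X$ the leptons are $L_a=(\nu'_a,l_a,N'_a)_L^T\sim(3,-1/3)$, $l_{aR}\sim(1,-1)$ and $N'_{aR}\sim(1,0)$. The scalar triplets are
\begin{equation}
\Phi_1=\eta=(\eta^0,\eta^-,\eta'^0)^T,\quad
\Phi_2=\rho=(\rho^+,\rho^0,\rho'^+)^T,\quad
\Phi_3=\chi=(\chi'^0,\chi^-,\chi^0)^T.
\end{equation}
The fields $\eta^0,\rho^0,\chi^0$ equal $(v_k+S_k+iA_k)/\sqrt2$ for $k=1,2,3$. We write $v^2=v_1^2+v_2^2=(246\ \mathrm{GeV})^2$, $w^2=v_2^2+v_3^2$ and $t_{kl}=v_k/v_l$. The corresponding sine and cosine are $s_{kl}$ and $c_{kl}$. The general lepton-number-conserving potential is
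\begin{align}
\mathcal V&=W+\sum_{k<l}\tilde\lambda_{kl}|\Phi_k^\dagger\Phi_l|^2-\sqrt2fv_3\left(\epsilon^{ijk}\eta_i\rho_j\chi_k+\mathrm{h.c.}\right),\nonumber\\
W&=\sum_k\left[\mu_k^2\Phi_k^\dagger\Phi_k+\lambda_k(\Phi_k^\dagger\Phi_k)^2\right]+\sum_{k<l}\lambda_{kl}(\Phi_k^\dagger\Phi_k)(\Phi_l^\dagger\Phi_l),\label{pot}
\end{align}
with phases chosen so that $f>0$. The aligned limit \cite{Okada,HA} is $f=\lambda_{13}t_{12}=\lambda_{23}/t_{12}$. It is assumed only where stated.

\subsection{Higgs and gauge bosons}

The gauge boson $V^\pm$ connects $l$ with $N$ and has $m_V=gw/2$. Its Goldstone boson and the accompanying charged Higgs boson are
\begin{equation}
G^+=c_{23}\chi^+-s_{23}\rho'^+,\quad H_2^+=s_{23}\chi^++c_{23}\rho'^+,\quad
m_{H_2^\pm}^2=w^2\left(\tfrac12\tilde\lambda_{23}+ft_{12}\right).
\end{equation}

The $S_k$ mix into $h^0_{1,2,3}$. The $A_k$ contain one physical state $A$, with $m_A^2=fv_3^2/(s_{12}c_{12})+fv_1v_2$. For $v\ll v_3$, $h_2^0$ and $A$ belong to a heavy doublet and $h_3^0$ is mostly $S_3$. The remaining neutral scalars carry lepton number and cannot decay to $l_i^-l_j^+$.

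Let $H$ be one of $h^0_{1,2,3}$ and $A$. Let $\zeta_k$ be the coefficient of $H$ in $S_k+iA_k$, and define
\begin{equation}
u_k=\zeta_k/v_k,\qquad u_V=s_{23}^2u_2^*+c_{23}^2u_3,\qquad b=u_2^*-u_3.
\end{equation}
For a CP-even boson all these are real. For $A$ one has $u_k\propto i/v_k^2$, so that $u_V=0$, $u_3=t_{23}^2u_2$ and $b^*=-b=u_2/c_{23}^2$. In both cases $c_{23}^2b^*=u_2-u_V$. We abbreviate
\begin{equation}
s=m_H^2,\qquad \N=m_{N_a}^2,\qquad \V=m_V^2,\qquad \C=m_{H_2^\pm}^2.
\end{equation}

\section{Couplings for LFV decays}\label{coup}

The Yukawa terms $\bar L\rho\,l_R$ and $\bar L\chi N'_R$ give the lepton masses $m_i$ and $m_{N_a}$. We take the charged leptons diagonal and set $N'_{iL}=V^L_{ia}N_{aL}$, with $V^L$ unitary. The active-neutrino masses are neglected. Then only loops of $N_a$ with $V^\pm$, $G^\pm$ or $H_2^\pm$ change flavor.

With $X,Y\in\{G,H_2\}$, the Yukawa terms, the kinetic terms and Eq.~(\ref{pot}) give
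\begin{align}
\mathcal L={}&\Big\{\frac g{\sqrt2}V^L_{ia}\bar l_i\gamma^\mu P_LN_aV^-_\mu
-\frac{\sqrt2}{w}V^L_{ia}\bar l_i(q_Xm_{N_a}P_R+r_Xm_iP_L)N_aX^-\nonumber\\
&+im_Ve_XV^-_\mu(H\partial^\mu X^+-X^+\partial^\mu H)+\mathrm{h.c.}\Big\}
+2u_V\V HV^+_\mu V^{-\mu}-\lambda_{XY}HX^-Y^+\nonumber\\
&-m_iH\bar l_i(u_2P_R+u_2^*P_L)l_i-m_{N_a}H\bar N_a(u_3P_R+u_3^*P_L)N_a,\label{L}
\end{align}
where repeated labels are summed and
\begin{equation}
(q,r,e)_G=(1,\,-1,\,-u_V),\qquad (q,r,e)_{H_2}=(t_{23},\,1/t_{23},\,s_{23}c_{23}b).
\end{equation}
The scalar couplings, derived in Appendix~\ref{appC}, are
\begin{equation}
\lambda_{GG}=su_V,\qquad \lambda_{GH_2}=\lambda_{H_2G}^*=s_{23}c_{23}b\,(\C-s),\qquad \lambda_{H_2H_2}\equiv\lambda_H.\label{tri}
\end{equation}
Here $\lambda_A=0$, while for a CP-even boson
\begin{align}
\lambda_H&=s(c_{23}^2u_2+s_{23}^2u_3)+ft_{12}w^2(u_1-u_2-u_3)+2\C u_V\nonumber\\
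&=(\lambda_{23}+\tilde\lambda_{23})v_3\zeta_3+\Ord(v).\label{lamH}
\end{align}

\section{Analytic formulas for $H\to l_il_j$}\label{ana}

We write the on-shell vertex for $i\ne j$ as $-H\bar l_i(\Delta_LP_L+\Delta_RP_R)l_j$. Then
\begin{equation}
\Gamma(H\to l_i^-l_j^+)=\frac{m_H}{16\pi}\left(|\Delta_L|^2+|\Delta_R|^2\right),
\end{equation}
and $\Gamma(H\to l_il_j)$ denotes the sum of the two charge modes. The form factors are
\begin{equation}
\Delta_R=\frac{m_j}{8\pi^2w^2}\sum_aV^L_{ia}V^{L*}_{ja}\,\gamma(m_{N_a}^2),\qquad
\Delta_L=\pm\frac{m_i}{m_j}\Delta_R,\label{Delta}
\end{equation}
with the lower sign for $A$. Terms of $\gamma$ independent of $\N$ drop out by unitarity.

The diagrams are evaluated and summed in Appendix~\ref{appB}. In terms of the finite integrals $J$, $K$ and $J^0$ of Appendix~\ref{appA}, a CP-even boson has
\begin{align}
\gamma={}&-(u_2-u_V)\,s\,\psi(\N)+\lambda_H\N J_{\C\C}[1+t_{23}^2y]\nonumber\\
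&+(u_V-u_3)\N(\V+s-\C)J_{\V\C}[z]+u_VF_V+u_3F_N,\label{even}\\
F_V={}&J_{\V\V}\left[2\V(2\V-s)y-\N(2\V+s)(1-y)\right]-\N(\C-\V)J^0,\nonumber\\
F_N={}&\N K_\C\left[\C+\N+t_{23}^2\N(1-2y)\right]+\N K_\V\left[\V-2(\N+2\V)y\right].\nonumber
\end{align}
The CP-odd boson has
\begin{align}
\gamma=-u_2\,s\,\psi(\N)+u_2t_{23}^2\N\Big\{&J_{\V\C}\left[(\C-s)(1-x+y)+\V(3+x-y)\right]\nonumber\\
&+(\N/c_{23}^2-\C)K_\C[1]-\V K_\V[1]\Big\}.\label{odd}
\end{align}
Both contain the form factor
\begin{equation}
\psi(\N)=\int dx\,dy\left[2\ln\frac{E+z\N}{E}-\frac{z\N}{E+z\N}\right],\qquad E=x\V+y\C-xys-i0,\label{psi}
\end{equation}
where $x,y\ge0$ and $z=1-x-y\ge0$.

The loops have the same structure as those for $b\to s$ in the type-II 2HDM, with $(N,V,H_2)\to(t,W,H^\pm)$ and $t_{23}\to\cot\beta$. This gives two checks at $s=0$.

\begin{itemize}
\item Equation~(\ref{odd}) becomes $\frac12u_2t_{23}^2\N(X_1+t_{23}^2X_2)$, where $X_{1,2}$ are the functions of Hall and Wise \cite{Hall,Freytsis}.
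\item For $u_2=u_3$ and $\C\to\infty$ at fixed $\lambda_H$, Eq.~(\ref{even}) gives $-\frac32u_3\N$ plus a constant [see Eq.~(\ref{FVN})]. This is the SM light-Higgs penguin \cite{Willey}.
\end{itemize}

Individual diagrams are of order $1/v_2$ even at $s=0$. The factor $s$ in front of $\psi$ results from a cancellation between triangles and external-leg corrections. In the unitary-gauge notation of Ref.~\cite{HA}, and for $c_{23}\to1$, it requires the weights of $\mathcal A^{(2)}$ and $\mathcal A^{(9+10)}$ to be in the ratio $-g^2/4$. The ratio printed there is $+g^2$. This may explain the large widths found there for light bosons, which we do not reproduce.

Now let $v/v_3\to0$ at fixed dimensionless couplings, so that $s,\N,\V,\C=\Ord(v_3^2)$ for $H=h_2^0,A$. For these bosons $u_2=\Ord(1/v)$, and the $\psi$ term of $\gamma$ is of order $v_3^2/v$. By Eq.~(\ref{lamH}), every other term is $\Ord(|\zeta_3|v_3+v)$.

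The tree-level width is $\Gamma(H\to\tau\tau)=m_Hm_\tau^2|u_2|^2/8\pi$. Neglecting $m_\mu^2/m_\tau^2$, we obtain
\begin{equation}
\R\equiv\frac{\Gamma(H\to\mu\tau)}{\Gamma(H\to\tau\tau)}=\frac{|T_{\mu\tau}|^2+|T_{\tau\mu}|^2}{2},\qquad
T_{ij}=\frac{m_H^2}{8\pi^2v_3^2}\sum_aV^L_{ia}V^{L*}_{ja}\,\psi(m_{N_a}^2).\label{R}
\end{equation}
The relative corrections are $\Ord(v^2/v_3^2)$, or $\Ord(v/v_3)$ if $h_2^0$ and $h_3^0$ mix strongly.

Equation~(\ref{R}) depends on the potential only through $m_H$ and $m_{H_2^\pm}$. In particular, $t_{12}$ has cancelled. The ratio is also unchanged when all heavy masses and $v_3$ are scaled together, so these decays do not decouple.

\section{Bounds and numerical values}\label{res}

\subsection{Parameters and cLFV constraints}

Following Ref.~\cite{HA}, we take $g=0.651$, $m_\tau=1.776$ GeV and $m_V=4.5$ TeV, so that $v_3=13.8$ TeV. We bound Yukawa couplings by $\sqrt{4\pi}$ and scalar couplings by $4\pi$. Thus
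\begin{equation}
m_{N_a}^2\le2\pi v_3^2,\qquad m_{N_a}^2/m_V^2\le8\pi/g^2=59.3.\label{pert}
\end{equation}
All numbers below are values of displayed elementary functions. No parameter scan or running of couplings is involved.

Suppose that the complex numbers $F_a$ lie in a disc of radius $r$. Subtracting the center and applying the Cauchy--Schwarz inequality gives, for $i\ne j$,
\begin{equation}
\Big|\sum_aV^L_{ia}V^{L*}_{ja}F_a\Big|\le r.\label{disc}
\end{equation}
For real $F_a$, $r$ is half their spread. If the extreme values belong to $a=2,3$, equality for $ij=\mu\tau$ holds with
\begin{equation}
V^L=\begin{pmatrix}1&0&0\\0&1/\sqrt2&1/\sqrt2\\0&-1/\sqrt2&1/\sqrt2\end{pmatrix}.\label{Vopt}
\end{equation}
This matrix conserves electron number. It therefore forbids $\mu\to e\gamma$, $\mu\to3e$, $\mu$--$e$ conversion and $\tau\to e\gamma$.

The known one-loop result for $\tau\to\mu\gamma$ \cite{Lavoura,Hue17} can be written as
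\begin{align}
\frac{\mathrm{Br}(\tau\to\mu\gamma)}{\mathrm{Br}(\tau\to\mu\nu\bar\nu)}&=\frac{3\alpha}{2\pi}\frac{v^4}{w^4}\Big|\sum_aV^L_{2a}V^{L*}_{3a}d_a\Big|^2,\qquad
g_p(n)=\int_0^1\frac{n\,\xi^p(1-\xi)\,d\xi}{\xi+(1-\xi)n},\nonumber\\
d_a&=\tfrac32g_2(\N/\V)+g_1(\N/\C)+\tfrac12t_{23}^2g_2(\N/\C).
\end{align}
Since $0\le g_p\le1/(p+1)$, we have $0\le d_a\le1+t_{23}^2/6$. Equation~(\ref{disc}) then gives $\mathrm{Br}(\tau\to\mu\gamma)<6\times10^{-11}$ for $v_3\ge10$ TeV and all masses. Hence the radiative limits in Eq.~(\ref{limits}) do not reduce the maxima found below.

\subsection{The largest rate for $h_2^0,A\to\mu\tau$}

Put $D=E+z\N$. From Eq.~(\ref{psi}), $\psi(0)=0$ and
\begin{equation}
\frac{\partial\psi}{\partial\N}=\int dx\,dy\left(\frac zD+\frac{z^2\N}{D^2}\right).\label{dpsi}
\end{equation}
For $m_H<m_V+m_{H_2^\pm}$, $E$ is positive inside the integration region (Appendix~\ref{appA}). Then $\psi$ is real and strictly increasing in $\N$. Moreover, $\psi$ and $\partial\psi/\partial\N$ both increase with $s$ and decrease with $\V$ and $\C$.

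Let the lepton masses range over $m_-\le m_{N_a}\le m_+$. Below this threshold, Eqs.~(\ref{R}) and (\ref{disc}) give the exact maximum
\begin{equation}
\max_{V^L,\,m_{N_a}}\R=\left[\frac{m_H^2}{16\pi^2v_3^2}\Big(\psi(m_+^2)-\psi(m_-^2)\Big)\right]^2.\label{max}
\end{equation}
It is attained by Eq.~(\ref{Vopt}) with $m_{N_2}=m_-$ and $m_{N_3}=m_+$.

Next we eliminate the boson masses from $\psi$, also above threshold. Set $y=(1-x)\xi$, so that $D=\xi P+(1-\xi)Q$ with
\begin{equation}
P=x\V+(1-x)\C-x(1-x)s,\qquad Q=x\V+(1-x)\N.\label{PQ}
\end{equation}
With $t=\xi/(1-\xi)$, Eq.~(\ref{dpsi}) becomes
\begin{equation}
\frac{\partial\psi}{\partial\N}=\int_0^1dx\,(1-x)^2\left[\frac{I_1}{Q}+\frac{(1-x)\N I_2}{Q^2}\right],\qquad
I_p=\int_0^\infty\frac{dt}{(1+t)^2\,[1+(P/Q-i0)t]^p}.
\end{equation}

If $P\ge0$, then $0<I_p\le1$, with equality at $P=0$. If $P<0$, the pole of the last factor lies below the real $t$ axis. We may then rotate the contour to the positive imaginary axis, where this factor has modulus at least one. Hence $|I_p|\le\int_0^\infty dt/(1+t^2)=\pi/2$.

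It follows that $|\partial\psi/\partial\N|\le\omega\,\partial\psi_*/\partial\N$, where $\omega=1$ below threshold and $\omega=\pi/2$ in general. Here $\psi_*$ is obtained by setting $I_1=I_2=1$. With $n=\N/\V$,
\begin{align}
\psi_*(n)&=\int_0^1dx\,(1-x)\left[2\ln\frac Q{x\V}-\frac{(1-x)\N}Q\right]\nonumber\\
&=\left[1-\frac{2n-1}{(n-1)^3}\right]\ln n+\frac{n(n+1)}{2(n-1)^2}.
\end{align}

The numbers $\psi(m_{N_a}^2)$ thus lie on a curve of length at most $\omega\psi_*(m_+^2/m_V^2)$. Such a curve fits in a disc whose radius is half that length. Equation~(\ref{disc}) gives
\begin{equation}
\R\le\left[\frac{\omega\,\psi_*(m_+^2/m_V^2)}{16\pi^2}\right]^2\frac{m_H^4}{v_3^4}.
\end{equation}
Using Eq.~(\ref{pert}) and $\psi_*(59.3)=4.606$, we arrive at
\begin{equation}
\R\le\frac{m_H^4}{v_3^4}\times\begin{cases}8.6\times10^{-4},&m_H<m_V+m_{H_2^\pm},\\ 2.1\times10^{-3},&\text{all boson masses}.\end{cases}\label{univ}
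\end{equation}
This holds for every potential (\ref{pot}) and every mixing matrix. For example, $m_H=2$ TeV implies $\R<4\times10^{-7}$.

\subsection{Explicit parameter points}

To show that large rates are realized, take $0<\sigma\le6$ and
\begin{gather}
\lambda_1=\lambda_2=\frac{\lambda_{12}}2=\frac{m_{h_1^0}^2}{2v^2},\qquad
\lambda_3>0,\qquad \tilde\lambda_{12},\tilde\lambda_{13}\ge0,\nonumber\\
\lambda_{13}=\sigma c_{12}^2,\qquad \lambda_{23}=\sigma s_{12}^2,\qquad f=\sigma s_{12}c_{12},\qquad \tilde\lambda_{23}=2\sigma c_{12}^2.\label{family}
\end{gather}
These potentials are aligned, and the couplings fixed here are below $4\pi$. Appendix~\ref{appC} proves that the vacuum is a global minimum at tree level. It also shows that $h_1^0$ has SM tree-level couplings to the charged leptons and the $W$ boson, and that
\begin{equation}
m_{h_2^0}^2=\sigma v_3^2,\qquad \C=\sigma w^2,\qquad u_2=t_{12}/v\quad\text{for }h_2^0.
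\end{equation}

First let $\sigma\to0$ and $m_-\to0$, after taking $v/v_3\to0$, with $m_+$ at the bound (\ref{pert}). Then $s$ and $\C$ drop out of Eq.~(\ref{psi}), leaving
\begin{equation}
\psi=\frac{n\ln n}{n-1}-\frac{n(n-1-\ln n)}{2(n-1)^2}=3.680\qquad\text{at }n=59.3.
\end{equation}
By Eq.~(\ref{max}), $\R\,v_3^4/m_H^4\to5.43\times10^{-4}$. The two coefficients in Eq.~(\ref{univ}) are therefore optimal within factors of $1.6$ and $3.9$.

For finite $\sigma$, choose Eq.~(\ref{Vopt}) with $m_{N_2}=m_V$ and $m_{N_3}=m_{H_2^\pm}$. This respects Eq.~(\ref{pert}). Put $\epsilon=\V/\C=g^2/4\sigma$ and assume $\epsilon<1$.

By Eq.~(\ref{dpsi}), $\psi(\C)-\psi(\V)$ exceeds its value at $s=0$. With $D_0=\xi+(1-\xi)\epsilon$, that value is
\begin{equation}
\Lambda(\epsilon)=\int_0^1d\xi\left[2(2\xi-1)\ln D_0-\frac{\xi^2-\epsilon(1-\xi)^2}{2D_0}\right]
=\frac{3(1-\epsilon^2+2\epsilon\ln\epsilon)}{4(1-\epsilon)^2}.
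\end{equation}
In the other direction, $\psi(\C)$ is smaller than its value at $\V=0$, $s=\C$. By Eq.~(\ref{comb}) that value is $\C J^0=1$. Hence
\begin{equation}
\left(\frac{\sigma\Lambda(\epsilon)}{16\pi^2}\right)^2<\R<\left(\frac{\sigma}{16\pi^2}\right)^2,\qquad
\Gamma(h_2^0\to\mu\tau)=\R\,\frac{m_{h_2^0}m_\tau^2t_{12}^2}{8\pi v^2}.\label{two}
\end{equation}

Table~\ref{tab} lists three points at $t_{12}=3.5$, which is within the range adopted in Ref.~\cite{HA}. For this family the terms omitted from Eq.~(\ref{even}) carry a factor $s_{23}^2\simeq2\times10^{-5}$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\sigma$&$m_{h_2^0}$ [TeV]&$\Lambda(\epsilon)$&$\R$&$\Gamma(h_2^0\to\mu\tau)$ [GeV]\\
\hline
1&13.8&0.4814&$(0.92\text{--}4.1)\times10^{-5}$&$>3.2\times10^{-6}$\\
4&27.6&0.6386&$(2.6\text{--}6.5)\times10^{-4}$&$>1.8\times10^{-4}$\\
6&33.9&0.6662&$(0.64\text{--}1.5)\times10^{-3}$&$>5.5\times10^{-4}$\\
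\hline
\end{tabular}
\caption{Bounds from Eq.~(\ref{two}) for $m_V=4.5$ TeV and $t_{12}=3.5$. The widths scale as $t_{12}^2$, and the same values hold for $A$.}\label{tab}
\end{table}

The last width is over 300 times the largest value for $h_2^0$ in Ref.~\cite{HA}. That value was quoted for a much lighter boson, near 185 GeV.

\subsection{Light bosons with a singlet component}

Finally, let a CP-even boson be much lighter than all particles in the loop. At $s=0$ and $t_{23}\to0$, Appendix~\ref{appA} gives
\begin{equation}
F_V+F_N=\V+\frac\N2-2\C\,j(\N/\C),\qquad
j(n)=\int_0^1\frac{n\,\xi\,d\xi}{\xi+(1-\xi)n}=\frac{n(n\ln n-n+1)}{(n-1)^2}.\label{FVN}
\end{equation}
Also $\N J_{\C\C}[1]=j(\N/\C)$. Differentiating under the integral shows that $0<j'\le1$.

For $m_H=\Ord(v)$, Eqs.~(\ref{lamH}) and (\ref{even}) then give
\begin{equation}
\Delta_R=\frac{m_\tau\zeta_3}{8\pi^2v_3}\sum_aV^L_{2a}V^{L*}_{3a}\left[\frac{\N}{2v_3^2}+(\lambda_{23}-2ft_{12})\,j(\N/\C)\right]+\Ord\!\left(\frac{m_\tau v}{v_3^2}\right).\label{light}
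\end{equation}
A singlet component therefore makes the amplitude fall as $1/v_3$ rather than $1/v_3^2$.

For $h_3^0$ in the aligned limit, $\zeta_3=1$ and $\lambda_{23}-2ft_{12}=-ft_{12}$. If $\tilde\lambda_{23}\ge0$, then $ft_{12}v_3^2\le\C$. The slope of the bracket with respect to $\N/v_3^2$ then lies in $[-\frac12,\frac12]$, and Eq.~(\ref{disc}) yields
\begin{equation}
|\Delta_R|\le\frac{m_\tau(m_+^2-m_-^2)}{32\pi^2v_3^3}\le\frac{m_\tau}{16\pi v_3},\qquad
\Gamma(h_3^0\to\mu\tau)\le2.6\times10^{-13}\,m_{h_3^0}.
\end{equation}
The first inequality is saturated by Eq.~(\ref{Vopt}) as $ft_{12}v_3^2/\C\to0$.

For a general potential, write the bracket as $(\N/2-2\C j)/v_3^2+(\lambda_{23}+\tilde\lambda_{23})j$. For $m_{H_2^\pm}\ge1$ TeV its spread is at most $3\pi+8\pi j(1201)<163$. The leading term of Eq.~(\ref{light}) thus gives $\Gamma(h_1^0\to\mu\tau)<9\times10^{-8}\zeta_3^2$ GeV. We do not claim that this last bound is sharp.

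\section{Conclusions}\label{con}

Equations~(\ref{even}) and (\ref{odd}) give the one-loop LFV amplitudes of $h^0_{1,2,3}$ and $A$ for the general lepton-number-conserving potential of the 331NL model.

The heavy doublet bosons behave differently from the SM-like one. Their ratio $\Gamma(H\to\mu\tau)/\Gamma(H\to\tau\tau)$ stays finite as $v_3\to\infty$, whereas the cLFV rates vanish in that limit. Below the $VH_2$ threshold, the maximum of this ratio over the lepton sector is given exactly by Eq.~(\ref{max}). It is reached with a mixing matrix that forbids $\mu\to e\gamma$. Equation~(\ref{univ}) bounds the ratio for all boson masses, with a coefficient that is optimal within a factor of four.

Ratios above $6\times10^{-4}$ occur in stable vacua. They require $m_H$ of order $v_3$, which is beyond the reach of the LHC. The exact maximum above threshold, and a mixing-independent bound for a singlet boson as heavy as the loop particles, remain to be determined. The amplitudes given here cover both cases.

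\appendix
\section{Master integrals}\label{appA}

For squared masses $\mathsf X,\mathsf Y$ and a function $F(x,y)$, we define
\begin{align}
J_{\mathsf{XY}}[F]&=\int\frac{F\,dx\,dy}{z\N+x\mathsf X+y\mathsf Y-xys-i0},\nonumber\\
K_{\mathsf X}[F]&=\int\frac{F\,dx\,dy}{z\mathsf X+(x+y)\N-xys-i0},
\end{align}
over the same region as in Eq.~(\ref{psi}). We write $J^0=J_{\V\C}[1]$ at $s=0$. The denominator of $J_{\V\C}$ is $D=E+z\N$.

At fixed $z$, $(\partial_y-\partial_x)D=\C-\V-s(x-y)$. Therefore
\begin{equation}
J_{\V\C}[\C-\V-s(x-y)]=\int_0^1dz\,\ln\frac{z\N+(1-z)\C}{z\N+(1-z)\V}=(\C-\V)J^0.
\end{equation}
The last equality follows because the middle expression does not depend on $s$. Using $\N(1-x+y)+2\V x=2Q-z\N$, we obtain
\begin{equation}
J_{\V\C}[\N(\C-\V-s)-2s\V x]-\N(\C-\V)J^0=-s\,J_{\V\C}[2Q-z\N].\label{comb}
\end{equation}

In the variables of Eq.~(\ref{PQ}), $\partial_\xi(\xi\ln D)=\ln D+1-Q/D$. Integration over $\xi$ gives
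\begin{equation}
\int_0^1\frac{Q\,d\xi}{D}=\int_0^1\ln D\,d\xi+1-\ln P.
\end{equation}
Since $P$ is independent of $\N$,
\begin{equation}
J_{\V\C}[2Q-z\N]=\psi(\N)+J_{\V\C}[2Q-z\N]\big|_{\N=0}.\label{topsi}
\end{equation}

The minimum of $\V/(1-x)+\C/x$ on $0<x<1$ is $(m_V+m_{H_2^\pm})^2$. Below threshold, therefore, $P>0$ and $E=\xi P+(1-\xi)x\V>0$.

To obtain Eq.~(\ref{FVN}), set $s=0$ and $D_{\mathsf X}=\xi\mathsf X+(1-\xi)\N$. The integrals $J_{\mathsf{XX}}[1]$, $J_{\mathsf{XX}}[y]$, $K_{\mathsf X}[1]$ and $K_{\mathsf X}[y]$ become $\int_0^1d\xi/D_{\mathsf X}$ with weights $\xi$, $\xi^2/2$, $1-\xi$ and $(1-\xi)^2/2$, respectively. Also $(\C-\V)J^0=\int_0^1d\xi\,(\C/D_\C-\V/D_\V)$.

In $F_V+F_N$, the numerator over $D_\V$ factorizes as $[2\xi\V-(1-\xi)\N]D_\V$ and integrates to $\V-\N/2$. At $t_{23}=0$ the numerator over $D_\C$ is $\N(D_\C-2\xi\C)$, which gives $\N-2\C j$. Their sum is Eq.~(\ref{FVN}).

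\section{One-loop contributions}\label{appB}

We use the 't Hooft--Feynman gauge, in which $G$ has squared mass $\V$. Let $p$ be the incoming momentum of $l_j$ and $p'$ the outgoing momentum of $l_i$. To extract $\Delta_R$, we use $\bar u_i\sla{p}'=0$ and $\sla{p}\,u_j=m_ju_j$. Elsewhere we set $p^2=p'^2=0$ and $2p\cdot p'=-s$.

The loop momentum $\ell$ is assigned to the line joining the two external leptons. Under the parameter integral, terms linear in $\ell$ are evaluated with $\ell\to xp'+yp$. A scalar triangle equals $-J[1]$ or $-K[1]$ times $i/16\pi^2$.

Write $M=m_{N_a}$ and $\Pi_Y=r_Ym_jP_R+q_YMP_L$, and let $\mathsf X,\mathsf Y$ be the squared masses of $X,Y$. Between the spinors, the six triangle numerators reduce to
\begin{align}
P_R(\sla{\ell}+M)\Pi_Y&\to Mm_j(r_Y+q_Yy)P_R,\nonumber\\
P_R(\sla{\ell}+M)(2\sla{p}'-\sla{p}-\sla{\ell})P_L&\to-Mm_j(1+y)P_R,\nonumber\\
(2\sla{p}-\sla{p}'-\sla{\ell})P_L(\sla{\ell}+M)\Pi_Y&\to m_j[q_Y\N(2-y)-r_Y(\ell^2+2sx)]P_R,\nonumber\\
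\gamma^\mu P_L(\sla{\ell}+M)\gamma_\mu P_L&\to-2m_jyP_R,\nonumber\\
P_R\,\Omega\,\Pi_X&\to m_j[r_X(u_3^*\ell^2+u_3\N)+q_X\N(u_3-2y\,\mathrm{Re}\,u_3)]P_R,\nonumber\\
\gamma^\mu P_L\,\Omega\,\gamma_\mu P_L&\to-2Mm_j(u_3^*-2y\,\mathrm{Re}\,u_3)P_R,
\end{align}
where $\Omega=(\sla{p}'-\sla{\ell}+M)(u_3P_R+u_3^*P_L)(\sla{p}-\sla{\ell}+M)$.

In the third line, write $\ell^2=(\ell^2-\N)+\N$. The first term produces a two-point function independent of $\N$, which drops out by unitarity. In the fifth line, write $\ell^2=(\ell^2-\mathsf X)+\mathsf X$. The resulting two-point function is independent of $X$ and cancels because $\sum_Xq_Xr_X=0$. No other triangle diverges.

Inserting the vertices of Eq.~(\ref{L}), the contributions to $\gamma$ are, in the same order,
\begin{align}
\gamma_{XY}&=\N q_X\lambda_{YX}J_{\mathsf{XY}}[r_Y+q_Yy],\nonumber\\
\gamma_{XV}&=-\V\N q_Xe_XJ_{\mathsf X\V}[1+y],\nonumber\\
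\gamma_{VY}&=\V e_Y^*J_{\V\mathsf Y}[q_Y\N(2-y)-r_Y(\N+2sx)],\nonumber\\
\gamma_{VV}&=4u_V\V^2J_{\V\V}[y],\nonumber\\
\gamma^{NN}_X&=\N K_{\mathsf X}[q_Xr_X(u_3^*\mathsf X+u_3\N)+q_X^2\N(u_3-2y\,\mathrm{Re}\,u_3)],\nonumber\\
\gamma^{NN}_V&=2\V\N K_\V[u_3^*-2y\,\mathrm{Re}\,u_3].
\end{align}
In the first four, the first subscript is the boson attached to $l_i$. In the last two, $H$ couples to the neutral lepton.

It remains to include the external legs. The kinetic part of the self-energy rescales the mass matrix and the tree-level Higgs coupling in the same way, so it changes no flavor. The mass part changes the mass matrix $m$ to $(1+\varepsilon)m$, with
\begin{equation}
\varepsilon_{ij}=-\frac1{8\pi^2w^2}\sum_aV^L_{ia}V^{L*}_{ja}\,\N\sum_Xq_Xr_XB_0(0;\N,\mathsf X).
\end{equation}
Here $B_0$ is the usual two-point function, and $B_0(0;\N,\V)-B_0(0;\N,\C)=(\C-\V)J^0$. Rediagonalizing the masses adds $-u_2\varepsilon_{ij}m_j$ to $\Delta_R$, that is,
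\begin{equation}
\gamma_{\rm leg}=-u_2\N(\C-\V)J^0.
\end{equation}

We now sum the diagrams, using $J_{\mathsf{XY}}[F(x,y)]=J_{\mathsf{YX}}[F(y,x)]$ and $u_2=u_V+c_{23}^2b^*$:
\begin{align}
\gamma={}&c_{23}^2b^*\left\{J_{\V\C}[\N(\C-\V-s)-2s\V x]-\N(\C-\V)J^0\right\}\nonumber\\
&+u_VF_V+\lambda_H\N J_{\C\C}[1+t_{23}^2y]\nonumber\\
&+s_{23}^2\N\left\{b^*J_{\V\C}[(\C-s)y+\V(2-y)]-b\,J_{\V\C}[(\C-s)(1-x)+\V(1+x)]\right\}\nonumber\\
&+\N K_\C[u_3^*\C+u_3\N+t_{23}^2\N(u_3-2y\,\mathrm{Re}\,u_3)]
+\N K_\V[u_3^*\V-2y(\N+2\V)\,\mathrm{Re}\,u_3].
\end{align}
By Eqs.~(\ref{comb}) and (\ref{topsi}), the first line is $-(u_2-u_V)s\psi$ up to a constant. Real $u_k$, for which $s_{23}^2b=u_V-u_3$, give Eq.~(\ref{even}). The values for $A$ give Eq.~(\ref{odd}).

The $P_L$ amplitude follows by $m_j\to m_i$ and $u_k\to u_k^*$. This gives $\Delta_L$ in Eq.~(\ref{Delta}).

\section{Scalar couplings and vacuum stability}\label{appC}

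Put $W_k=\partial W/\partial(\Phi_k^\dagger\Phi_k)$ and $\kappa=fv_1v_2v_3^2$. The vacuum conditions are $W_k=\kappa/v_k^2$. Let $\delta$ denote the derivative with respect to $H$. Linearizing the neutral field equations along this mass eigenstate gives
\begin{equation}
\delta W_k=su_k+\frac\kappa{v_k^2}(u_l^*+u_m^*-u_k),\qquad\{k,l,m\}=\{1,2,3\}.
\end{equation}

The coefficients of $\rho'^-\rho'^+$, $\chi^-\chi^+$ and $\chi^-\rho'^+$ in the potential are
\begin{equation}
M^2_{\rho\rho}=W_2+\tilde\lambda_{23}|\chi^0|^2,\quad
M^2_{\chi\chi}=W_3+\tilde\lambda_{23}|\rho^0|^2,\quad
M^2_{\chi\rho}=\tilde\lambda_{23}\rho^{0*}\chi^{0*}+\sqrt2fv_3\eta^0.
\end{equation}
The first two are real. With $d=ft_{12}w^2(u_1-u_2^*-u_3^*)$, their derivatives are
\begin{align}
\delta M^2_{\rho\rho}&=su_2^*+c_{23}^2[d+\C(u_3+u_3^*)],\nonumber\\
\delta M^2_{\chi\chi}&=su_3+s_{23}^2[d^*+\C(u_2+u_2^*)],\nonumber\\
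\delta M^2_{\chi\rho}&=s_{23}c_{23}[d+\C(u_2^*+u_3^*)].
\end{align}
Rotating to $(G,H_2)$ gives Eq.~(\ref{tri}) and the first form of Eq.~(\ref{lamH}). The second form follows from $\lambda_H=c_{23}^2\delta M^2_{\rho\rho}+\Ord(v)$ and direct differentiation of $M^2_{\rho\rho}$.

For the family (\ref{family}), define $a_k=(2\Phi_k^\dagger\Phi_k)^{1/2}/v_k$ and $b_k=v_k^2(a_k^2-1)/2$. The $\tilde\lambda$ terms are nonnegative and vanish in the vacuum. By Hadamard's inequality, the cubic term is at least $-\kappa a_1a_2a_3$. Since $\lambda_{13}v_1^2v_3^2=\lambda_{23}v_2^2v_3^2=\kappa$, we have
\begin{align}
\mathcal V-\mathcal V_{\rm vac}\ge{}&\lambda_1(b_1+b_2)^2+\lambda_3b_3^2+\frac\kappa4(a_3^2-1)(a_1^2+a_2^2-2)\nonumber\\
&+\frac\kappa2(a_1^2+a_2^2+a_3^2-1-2a_1a_2a_3)\nonumber\\
={}&\lambda_1(b_1+b_2)^2+\lambda_3b_3^2+\frac\kappa4\left[(a_2-a_1a_3)^2+(a_1-a_2a_3)^2\right]\ge0.
\end{align}
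The vacuum is therefore a global minimum.

The first inequality is an equality along the fields $S_k$, where $a_k=1+S_k/v_k$. Expanding to second order gives the eigenstates
\begin{equation}
h_1^0=s_{12}S_1+c_{12}S_2,\qquad h_2^0=s_{12}S_2-c_{12}S_1,\qquad h_3^0=S_3.
\end{equation}
Their squared masses are $2\lambda_1v^2$, $\sigma v_3^2$ and $2\lambda_3v_3^2+\lambda_{13}v_1^2$.

\end{document}
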